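\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\defn#1{\textit{\textbf{#1}}}

\title{Three Cops in a Coarsely Planar World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three cops catch a robber in any connected planar graph, and boundedly many
suffice whenever a fixed minor is excluded. Do these theorems survive when the
graph is only \emph{quasi-isometric} to such a graph, and the cops need only
come within bounded distance of the robber? The number of cops needed is not a
quasi-isometry invariant, but we prove that the answer is yes. Three cops
suffice for graphs quasi-isometric to planar graphs, which is optimal; $2g+3$
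suffice for genus $g$; and $(t-1)(t-3)$ suffice when $K_t$ is excluded as a
minor. The capture radius depends only on the quasi-isometry constants, and
degrees may be unbounded. The same proof shows that three cops come within
distance $2$ of the robber in any connected string graph, and arbitrarily close
to him in any compact geodesic space that maps continuously to the sphere with
arbitrarily small fibers. We do not settle the more general problem in which
the graph merely excludes a fat minor.
\end{abstract}

\section{Introduction}

How many police cars does a city need? On a planar street map, the classic
answer is three. But real cities have overpasses, tunnels, and parking garages,
and look planar only from an airplane. In this paper, we show that the view
from the airplane is good enough: three cars can always bring a fugitive within
shouting distance.

\paragraph{Related work: Cops on maps.}
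In the \defn{cops and robber} game, several cops and one robber take turns
moving along the edges of a connected graph. Three cops win in a planar graph
\cite{AF}, $2g+3$ win in a graph of orientable genus $g$ \cite{Q}, and
$\binom{t-1}{2}$ win in a graph with no $K_t$ minor \cite{A}. All three proofs
rest on the lemma of Aigner and Fromme that one cop can guard a shortest path.
Mohar \cite{M} extended the game to compact geodesic spaces, and proved that
three cops get arbitrarily close to the robber on a surface of genus $0$.

Crossings spoil these arguments, because a guarded path no longer separates its
two sides. With one crossing per edge, the number of cops needed is already
unbounded \cite{DKK}. Positive results are known for special kinds of
crossings. The closest to our work concerns string graphs, where $15$ cops
\cite{GGJKK}, and indeed $13$ \cite{DG}, win by guarding neighborhoods of
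shortest paths chosen with the help of a drawing.

\paragraph{Related work: Coarse graph theory.}
Coarse graph theory \cite{GP} asks which theorems about graph minors persist
when distances may be distorted by bounded multiplicative and additive amounts,
that is, under \defn{quasi-isometry}. For example, Liu \cite{L} proved a coarse
form of Menger's theorem for graphs quasi-isometric to graphs excluding a
minor. For pursuit, Lee et al.\ \cite{LMR} define cop numbers that are
quasi-isometry invariants, but they do so by letting the robber be faster than
the cops. Their weak cop number is infinite even for the square grid.

\paragraph{Our problem: Equal speeds on a distorted map.}
We keep the speeds equal and give the cops a capture radius, as in \cite{BCP}.
Let $c_\rho(G)$ be the least number of cops that can force one of them to come
within distance $\rho$ of the robber. If $G$ is quasi-isometric to a planar
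graph $H$, is $c_\rho(G)$ bounded for some bounded $\rho$?

The two obvious approaches fail. If the cops copy a strategy from $H$, then the
distortion lets the robber outrun them. If they guard shortest paths of $G$,
then these paths need not stay in the part of $H$ that they are meant to cut.
Indeed, no general transfer of strategies is possible: stretching distances by
a factor of at most $3$ can raise $c_\rho$ from at most $2$ to an arbitrarily
large number (Proposition~\ref{prop:noninvariant}).

\paragraph{Our results.}
We solve this problem under a hypothesis that follows from quasi-isometry: the
space is covered by bags of diameter at most $D$, arranged along a \emph{host}
graph $H$. Section~\ref{sec:model} gives the definitions.

\begin{theorem}\label{thm:main}
Suppose that an arena has a decomposition of length at most $D$ with host $H$.
From any starting positions, the following numbers of cops can come within
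distance $2D$ of the robber:
\begin{enumerate}
\item $3$, if $H$ is planar;
\item $2g+3$, if $H$ embeds in the orientable surface of genus $g$; and
\item $(t-1)(t-3)$, if $H$ has no $K_t$ minor, where $t\ge4$.
\end{enumerate}
\end{theorem}

The new ingredient is the choice of guarded paths (Section~\ref{sec:guard}).
We take shortest paths in a space of pairs, where one coordinate is confined to
a prescribed part of the host and the other coordinate measures the length.
Section~\ref{sec:strategies} then adapts the strategies of Aigner and Fromme,
Quilliot, and Andreae. Section~\ref{sec:apps} derives the consequences in
Table~\ref{tab}, and Section~\ref{sec:lower} proves lower bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Arena} & \textbf{Cops} & \textbf{Capture radius}\\ \hline
Graph $(M,A)$-quasi-isometric to a planar graph & $3$ & $2M(2M+3A)$\\
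\quad to a graph of orientable genus $g$ & $2g+3$ & $2M(2M+3A)$\\
\quad to a graph with no $K_t$ minor & $(t-1)(t-3)$ & $2M(2M+3A)$\\ \hline
String graph & $3$ & $2$\\ \hline
Sphere-like compact geodesic space & $3$ & arbitrarily small\\ \hline
\end{tabular}
\caption{Consequences of Theorem~\ref{thm:main}, as proved in
Section~\ref{sec:apps}.}
\label{tab}
\end{table}

\section{Model}\label{sec:model}

\paragraph{Arenas.}
An \defn{arena} $(X,d)$ is either a compact geodesic metric space or the vertex
set of a finite connected graph with its path metric. Following \cite{M}, the
game has step lengths $\tau_1,\tau_2,\ldots>0$ with $\sum_i\tau_i=\infty$. In
round $i$, the robber moves to a point at distance at most $\tau_i$, and then
each cop does the same. All positions are visible. In a graph, every $\tau_i$
is $1$; this is the usual game with the cops passing their first turn. In
Sections~\ref{sec:guard} and~\ref{sec:strategies}, the cops \defn{win} if some
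round ends with a cop within distance $2D$ of the robber.

\paragraph{Decompositions.}
A \defn{decomposition} of $X$ consists of a finite graph $H$, the \defn{host},
and a compact \defn{bag} $X_h\subseteq X$ for each vertex $h$ of $H$, subject to
two conditions.
\begin{itemize}
\item[(D1)] For every $x\in X$, the set $H_x=\{h : x\in X_h\}$ is nonempty and
connected in $H$.
\item[(D2)] Any $x,y\in X$ are joined by a \defn{chain}
$x=x_0,x_1,\dots,x_m=y$ in which consecutive points share a bag and
$\sum_i d(x_{i-1},x_i)=d(x,y)$.
\end{itemize}
The \defn{length} of the decomposition is the largest diameter of a bag,
measured in $X$. For a graph, (D2) says that every edge lies in a bag, so these
are the graph-decompositions of \cite{DJKK}. We impose no bound on the size or
diameter of the sets $H_x$.

We delete host vertices with empty bags, and host edges whose ends have
disjoint bags. This preserves (D1), (D2), and each hypothesis of
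Theorem~\ref{thm:main}. Afterward $H$ is connected, by (D1) and (D2).

A \defn{region} is a nonempty connected set $R\subseteq V(H)$, and $N(R)$ is
the set of vertices outside $R$ with a neighbor in $R$. A point $x$
\defn{lies in} $R$ if $H_x\subseteq R$. For each move of the robber we fix a
chain as in (D2). The move \defn{stays in} $R$ if every point of this chain
lies in $R$.

\section{Guarding Part of the Host}\label{sec:guard}

In this section, we show how one cop can block a connected part of the host
that joins two prescribed vertices within a prescribed region. We do not get to
choose the route between the two vertices; the metric of $X$ chooses it for us.

\paragraph{Lifts.}
The \defn{lift} $\widehat R$ of a region $R$ is the weighted graph whose nodes
are the pairs $(h,x)$ with $h\in R$ and $x\in X_h$. It has two kinds of edges:
\begin{itemize}
\item $(h,x)$ and $(h,y)$ are joined by an edge of length $d(x,y)$; and
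\item $(h,x)$ and $(h',x)$ are joined by an edge of length $0$ if $hh'$ is an
edge of $H$.
\end{itemize}
Because adjacent bags intersect, every walk in $H[R]$ is the projection of a
walk in $\widehat R$, and every closed walk is the projection of a closed walk.
In particular, $\widehat R$ is connected.

Shortest paths exist in $\widehat R$ even when it is infinite. A path that
returns to a host vertex can be shortcut inside that bag, by the triangle
inequality. So it suffices to consider paths that project to one of the
finitely many simple paths of $H[R]$ and use at most one edge in each bag. The
length of such a path depends continuously on the points where it changes bags,
and these points range over compact sets.

\paragraph{Posts.}
Let $\Pi$ be a shortest path in $\widehat R$ that starts at a node $o$ and has
length $L$. The \defn{trace} of $\Pi$ is the set of its first coordinates,
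which is a connected subset of $R$. Joining its consecutive second coordinates
by shortest paths in $X$ gives a unit-speed \defn{track} $\gamma$, parametrized
by $[0,L]$ (by the integers in $[0,L]$, for a graph). The track may pass
through points that do not lie in $R$; this is harmless, because cops can go
anywhere.

For a point $x$ lying in $R$, let $f(x)$ be the distance in $\widehat R$ from
$o$ to $(h,x)$, where $h\in H_x$. By (D1), all such nodes are at distance $0$
from each other, so $f(x)$ is well defined. If $x$ and $y$ lie in $R$ and share
a bag, then
\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le d(x,y).
\end{equation}
A cop \defn{holds the post} $(R,\Pi)$ if, at the end of the round, the robber's
position $x$ lies in $R$ and the cop is at $\gamma(\min\{f(x),L\})$. We call $R$
the \defn{domain} of the post.

\begin{lemma}[taking a post]\label{lem:take}
As long as the robber's moves stay in $R$, one cop can come to hold $(R,\Pi)$
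in finitely many rounds and then keep holding it.
\end{lemma}

\begin{proof}
This is the shadow argument of \cite{AF}. By \eqref{eq:lip}, the parameter
$\sigma=\min\{f(x),L\}$ changes by at most $\tau_i$ in round $i$. The cop walks
to $\gamma(0)$ and then moves along the track toward parameter $\sigma$ at full
speed. If $\sigma$ passes his own parameter during a round, then it ends within
$\tau_i$ of him, and he reaches it in that round. He cannot advance forever,
because $\sum_i\tau_i=\infty$. Once he has reached $\sigma$, he can follow it.
\end{proof}

\begin{lemma}[the cop is nearby]\label{lem:near}
Suppose that a cop holds $(R,\Pi)$ while the robber is at $x$. Let $(h,z)$ be a
node of $\widehat R$ within distance $\lambda$ of the nodes with second
coordinate $x$. If $h$ is in the trace of $\Pi$, then the cop is within
distance $\lambda+2D$ of $z$.
\end{lemma}

\begin{proof}
Let $(h,y)$ be a node of $\Pi$, at arc length $\ell$ from $o$. Then
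$\gamma(\ell)=y$. Because $\Pi$ is shortest, $\ell$ is also the distance from
$o$ to $(h,y)$. Both $y$ and $z$ belong to $X_h$, so $d(y,z)\le D$, and the
triangle inequality in $\widehat R$ gives $|f(x)-\ell|\le\lambda+D$. Since
$\ell\le L$, the same bound holds with $\min\{f(x),L\}$ in place of $f(x)$.
Hence the cop is within distance $\lambda+D$ of $y$, and within distance
$\lambda+2D$ of $z$.
\end{proof}

A collection of held posts \defn{seals} a region $R$ if the robber lies in $R$,
every domain contains $R$, and every vertex of $N(R)$ is in one of the traces.
Initially, the empty collection seals $V(H)$.

\begin{lemma}[no way out]\label{lem:seal}
If $R$ is sealed and the robber's next move does not stay in $R$, then the cops
win in that round.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_m$ be the chain of the move, and let $\tau$ be the step
length. Let $x_i$ be the first point that does not lie in $R$, and let
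$\lambda$ be the length of the chain from $x_0$ to $x_i$. The points $x_{i-1}$
and $x_i$ share a bag $X_{h_0}$, and $h_0\in R$. By (D1), there is a path in
$H_{x_i}$ from $h_0$ to a vertex $h\in N(R)$ whose other vertices are all in
$R$.

Some post has $h$ in its trace. Its domain contains $R\cup\{h\}$, so in the
lift of that domain, the node $(h,x_i)$ is within distance $\lambda$ of the
nodes with second coordinate $x_0$. By Lemma~\ref{lem:near}, the cop at this
post is within distance $\lambda+2D$ of $x_i$. As $d(x_i,x_m)\le\tau-\lambda$,
he is within distance $\tau+2D$ of the robber, and it is his turn to move.
\end{proof}

From now on we assume that the robber's moves stay in the sealed region. The
three lemmas combine into the only operation that our strategies need.

\begin{corollary}[cutting]\label{cor:cut}
Suppose that $R$ is sealed. Let $\Pi_1,\dots,\Pi_k$ be shortest paths in
$\widehat R$, and let $T$ be the union of their traces. Using $k$ further cops,
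the cops can in finitely many rounds either win or seal a component $R'$ of
$H[R]-T$. Afterward they may release any posts whose traces are not needed to
cover $N(R')$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:take}, the new cops take the posts $(R,\Pi_j)$ while the old
cops keep theirs. Let $x$ then be the robber's position. If $H_x$ meets $T$,
the cops have won, by Lemma~\ref{lem:near} with $z=x$ and $\lambda=0$.
Otherwise, the connected set $H_x$ is contained in a component $R'$ of
$H[R]-T$. Since $N(R')\subseteq N(R)\cup T$, this component is sealed, and it
is sealed by any subcollection of the posts whose traces cover $N(R')$.
\end{proof}

\section{Strategies}\label{sec:strategies}

Each cut makes the sealed region strictly smaller, and a sealed region is never
empty. So to prove Theorem~\ref{thm:main}, it suffices to show that enough cops
are always free for another cut.

\subsection{Planar Hosts}

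The case $R_0=V(H)$ of the next lemma is part 1 of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:planar}
If a region $R_0$ is sealed and $H[R_0]$ is planar, then three further cops
win.
\end{lemma}

\begin{proof}
The posts that seal $R_0$ are kept throughout, and in this proof all
neighborhoods are taken in $H[R_0]$. If $R_0$ is a single vertex, one cut wins.
Otherwise, we maintain a sealed region $R$ and two disjoint, adjacent,
connected sets $A,B\subseteq R_0\setminus R$ with $N(R)\subseteq A\cup B$, such
that one cop's trace contains $N(R)\cap A$ and a second cop's trace contains
$N(R)\cap B$. To start, let $A$ and $B$ be two adjacent single vertices, and
cut along a one-node path over each.

Because $R_0$ is connected, we may assume by symmetry that $R$ is adjacent to
$A$. In a plane drawing of $H[R\cup A\cup B]$, contract $A$ to a vertex $a$ and
$B$ to a vertex $b$. Delete loops and all but one edge $ab$. The edges at $a$,
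in cyclic order, are now $ab,e_1,\dots,e_m$, where $m\ge1$ and each $e_i$ ends
in $R$. Let $p$ and $q$ be the ends in $R$ of $e_1$ and $e_m$. The third cop
cuts along a shortest path in $\widehat R$ from a node over $p$ to a node over
$q$. Let $T$ be its trace.

We claim that no component of $H[R]-T$ is adjacent to both $A$ and $B$. If
$m=1$, then no component is adjacent to $A$, because $p\in T$. If $m\ge2$, then
$e_1$, $e_m$, and a $p$--$q$ path in $H[T]$ form a simple closed curve. The
edge $ab$, and hence $b$, is on one side of this curve, while
$e_2,\dots,e_{m-1}$ leave $a$ on the other side. A component adjacent to $a$ is
disjoint from the curve and contains an end of one of $e_2,\dots,e_{m-1}$. The
curve therefore separates it from $b$, which proves the claim.

Let $R'$ be the newly sealed component. If $R'$ is not adjacent to $B$,
continue with the pair $(A,T)$ and release the second cop. Otherwise $R'$ is
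not adjacent to $A$; continue with the pair $(A\cup T,B)$ and release the first
cop. Since $T$ is connected and adjacent to $A$, the invariant holds in both
cases.
\end{proof}

\subsection{Hosts on Surfaces}

Quilliot's strategy guards a nonseparating cycle. We find one by a parity
argument in the lift.

\begin{lemma}\label{lem:genus}
If $H[R]$ has orientable genus $g\ge1$, then there are two shortest paths in
$\widehat R$, with traces of union $T$, such that $H[R]-T$ embeds in the
orientable surface of genus $g-1$.
\end{lemma}

\begin{proof}
Embed $H[R]$ cellularly in the surface of genus $g$. Over $\mathbb Z_2$, the
face boundaries span a subspace of codimension $2g$ in the cycle space. So we
can label the edges by elements of $\mathbb Z_2$ so that every face boundary
has sum $0$ and some cycle has sum $1$. Call a walk \emph{odd} if its sum is
$1$. An edge of $\widehat R$ that projects to a host edge inherits its label,
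and an edge within a bag gets label $0$. Then $\widehat R$ contains an odd
closed walk $W$.

Fix a node $o$, and for each node $u$ of $W$, fix a shortest path $\Pi_u$ from
$o$ to $u$. Each edge $uv$ of $W$ forms a closed walk with $\Pi_u$ and $\Pi_v$.
The sums of these closed walks add up to the sum of $W$, so one of them is odd.
We choose its two paths $\Pi_u$ and $\Pi_v$. Its projection is an odd closed
walk in $H[T]$, which contains an odd cycle $C$.

A separating cycle is a sum of face boundaries, so $C$ is nonseparating.
Cutting the surface along $C$ and capping both holes gives a surface of genus
$g-1$ that contains $H[R]-T$.
\end{proof}

After at most $g$ such cuts, using at most $2g$ cops, the sealed region is
planar. Lemma~\ref{lem:planar} then proves part 2 of Theorem~\ref{thm:main}.

\subsection{Hosts Excluding a Minor}

For part 3, we use the simplest form of Andreae's strategy. We maintain a
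sealed region $R$ and disjoint connected sets $B_1,\dots,B_j$ outside $R$ that
cover $N(R)$. These sets are pairwise adjacent, each is adjacent to $R$, and
each is the union of the traces of at most $t-3$ posts. Initially $j=0$ and
$R=V(H)$. Together with $R$, the sets form a $K_{j+1}$ minor, so $j\le t-2$.

Choose a vertex $p_i\in R$ adjacent to each $B_i$. If $j\ge2$, cut along
shortest paths in $\widehat R$ from a node over $p_1$ to nodes over
$p_2,\dots,p_j$. If $j\le1$, cut along a single node, taken over $p_1$ when
$j=1$. This uses at most $t-3$ further cops, so at most $(t-1)(t-3)$ cops are
busy. The union $B_{j+1}$ of the new traces is connected and adjacent to every
$B_i$. Finally, discard the sets that are not adjacent to the newly sealed
region, and release their cops. The invariant is restored, and
Theorem~\ref{thm:main} is proved.

\section{Applications}\label{sec:apps}

\subsection{Quasi-Isometries}

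A map $\phi\colon V(G)\to V(H)$ is an \defn{$(M,A)$-quasi-isometric embedding}
if, for all $u,v$,
\[
d_G(u,v)/M-A\ \le\ d_H(\phi(u),\phi(v))\ \le\ M\,d_G(u,v)+A.
\]
A quasi-isometry must also have a coarsely dense image, which we do not need.

\begin{corollary}\label{cor:qi}
Suppose that a finite connected graph $G$ has an $(M,A)$-quasi-isometric
embedding in a finite graph $H$, and let $\rho=2M(2M+3A)$. Then $c_\rho(G)$ is
at most $3$ if $H$ is planar, at most $2g+3$ if $H$ has orientable genus $g$,
and at most $(t-1)(t-3)$ if $H$ has no $K_t$ minor, where $t\ge4$.
\end{corollary}

\begin{proof}
Put $v$ in the bag $X_h$ if $d_H(h,\phi(v))\le M+A$. Each set $H_v$ is a ball,
so (D1) holds. Each edge $uv$ lies in the bag of $\phi(u)$, so (D2) holds. If
$u$ and $v$ share a bag, then $d_H(\phi(u),\phi(v))\le2(M+A)$, and hence
$d_G(u,v)\le M(2M+3A)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

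\subsection{String Graphs}

A \defn{string graph} is an intersection graph of curves in the plane or,
equivalently, of connected subgraphs of a planar graph.

\begin{corollary}
Every finite connected string graph $G$ has $c_2(G)\le3$.
\end{corollary}

\begin{proof}
Use the planar graph as the host, and let $H_v$ be the vertex set of the
subgraph representing $v$. Every bag is a clique, so the decomposition has
length at most $1$.
\end{proof}

\subsection{Continuous Arenas}

Call a compact metric space \defn{sphere-like} if, for every $\varepsilon>0$,
it has a continuous map into the $2$-sphere whose fibers have diameter less
than $\varepsilon$. The condition is purely topological. It holds for the
Sierpi\'nski carpet, and for any planar landscape that is compact in its
shortest-path metric, even one with infinitely many lakes. The next corollary
thus extends Mohar's genus-$0$ theorem \cite{M} to spaces that are not
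surfaces.

\begin{corollary}
In a sphere-like compact geodesic space $X$, three cops can force the infimum
over time of their distance to the robber to be $0$.
\end{corollary}

\begin{proof}
Fix $\varepsilon>0$, and let $\pi$ be a map as in the definition. By
compactness, there is an $\eta>0$ such that points whose images are within
distance $\eta$ are within distance $\varepsilon$ in $X$. Triangulate the
sphere so that the closed star of every vertex has diameter at most $\eta$. Let
$H$ be the $1$-skeleton, and let $X_h$ be the preimage of the closed star of
$h$. These bags are compact and have diameter at most $\varepsilon$.

The set $H_x$ consists of the vertices of the closed triangles containing
$\pi(x)$. These triangles share a vertex, so (D1) holds. The preimages of the
open stars form an open cover of $X$, so subdividing a geodesic finely enough
gives (D2). By Theorem~\ref{thm:main}, three cops come within distance
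$2\varepsilon$ of the robber in finitely many rounds, from any position. They
do so for $\varepsilon=1,\frac12,\frac13,\ldots$ in turn.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Let $F^{(\ell)}$ be the graph obtained from $F$ by replacing every edge with a
path of length $\ell$. We use a distance version of the girth bound of
\cite{AF}.

\begin{lemma}\label{lem:girth}
Let $F$ be a connected graph of girth at least $5$ and minimum degree
$\delta\ge2$. For all integers $\rho\ge0$ and $\ell\ge2\rho+3$, we have
$c_\rho(F^{(\ell)})\ge\delta$.
\end{lemma}

\begin{proof}
Suppose that there are fewer than $\delta$ cops. Each is within distance
$\rho+1$ of at most one original vertex. So, even if the cops move first, the
robber can begin his first move at an original vertex $v$ that is at distance
more than $\rho$ from every cop.

Say that a cop \emph{covers} a neighbor $w$ of $v$ in $F$ if he is within
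distance $\ell+\rho$ of $w$. His shortest path to $w$ then avoids $v$. A cop
covering two neighbors would give a cycle of length at most
$4\ell+2\rho<5\ell$, so some neighbor $w$ is not covered. The robber runs to
$w$. After $i$ rounds, he is at distance $\ell-i$ from $w$, while every cop is
at distance more than $\ell+\rho-i$ from $w$. He therefore arrives safely and
can repeat.
\end{proof}

Taking $F$ to be the dodecahedron shows that the number $3$ cannot be lowered,
for any fixed capture radius. Next take $F$ to be the incidence graph of a
large projective plane, which has girth $6$ and diameter $3$. Then $F^{(\ell)}$
has a decomposition with one bag and length $D\le4\ell$. So the radius $2D$ in
Theorem~\ref{thm:main} is optimal up to a constant factor, for any fixed number
of cops. The same graphs show that Corollary~\ref{cor:qi} is not an instance of
a general invariance.

\begin{proposition}\label{prop:noninvariant}
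For all $k$ and $\rho$, there are graphs $G$ and $H$ and a surjection
$\phi\colon V(G)\to V(H)$ such that $c_0(H)\le2$, $c_\rho(G)\ge k$, and
\[
d_H(\phi(u),\phi(v))\ \le\ d_G(u,v)\ \le\ 3\,d_H(\phi(u),\phi(v))+2
\quad\text{for all }u,v.
\]
\end{proposition}

\begin{proof}
Let $F$ be the incidence graph of a projective plane, with $N$ vertices and
degree at least $k$, and let $\ell=2\rho+3$. Put $H=K_N^{(\ell)}$. Subdividing
all edges equally raises $c_0$ by at most one \cite{JKT}, so $c_0(H)\le2$.

Form $G$ from $F^{(\ell)}$ by joining each two nonadjacent vertices of $F$ by a
new path of length $3\ell$. The map $\phi$ is the identity on $F^{(\ell)}$. It
sends the $i$th vertex of a new path to the vertex nearest to position $i/3$ on
the corresponding path of $H$. This contracts connected sets of diameter at
most $2$, which gives the two inequalities.

Because $F$ has diameter $3$, each new path can be mapped onto a shortest path
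in $F^{(\ell)}$ between its ends. This gives a retraction of $G$ onto
$F^{(\ell)}$ that does not increase distances. The robber stays in
$F^{(\ell)}$ and applies Lemma~\ref{lem:girth} to the images of the cops.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Do boundedly many cops come within bounded distance of the robber in
every graph that excludes a fixed \emph{fat} minor \cite{GP}? This would be the
full coarse form of Andreae's theorem, and we have not proved it. Our method
needs a host that excludes a minor, and such graphs need not be quasi-isometric
to one \cite{AD}. The same question, even with radius $0$, makes sense for
graphs that exclude an induced minor.

\item If the graph $G$ in Corollary~\ref{cor:qi} has bounded degree, is
$c_0(G)$ bounded? Replacing each cop by a squad does not obviously work,
because a cop who leaves the track to block a nearby vertex may never catch up
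again.

\item Can the bounds $2g+3$ and $(t-1)(t-3)$ be lowered to match the best
bounds for undistorted graphs?
\end{enumerate}

\end{document}
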